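\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[prop]{Example}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\DT}{\overline{DT}}
\newcommand{\BPS}{\widehat{DT}}
\newcommand{\ep}{\varepsilon}

\title[Invariants of large rank on local $\P^2$]{Generalized Donaldson-Thomas invariants of large rank on local $\P^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider the generalized Donaldson-Thomas invariants of 2-dimensional sheaves on local $\P^2$ in all ranks. We show that the invariants of a given slope are determined by a single cubic equation. We deduce that, at every slope and every discriminant above the Dr\'ezet-Le Potier curve, they are asymptotic to $\pm Kr^{-3}e^{rh}$ as the rank $r$ tends to infinity. The entropy $h$ is an analytic, strictly concave function of the discriminant. We also bound the BPS invariants of all ranks by Cardy's growth rate, with the optimal constant in the exponent.
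\end{abstract}
\maketitle

\section{Introduction}

In string theory the entropy of a D4-D2-D0 black hole is read off from the growth of the Donaldson-Thomas invariants of 2-dimensional sheaves on a Calabi-Yau threefold. If the D4 charge is fixed and the D0 charge grows, modularity predicts this growth through Cardy's formula \cite{VW,MSW}. Much less is known when all charges grow at the same rate. That regime involves infinitely many partition functions at once, and strictly semistable sheaves cannot be avoided. This article determines the asymptotics in that regime for local $\P^2$.

Let $X$ be the total space of $K_{\P^2}$, with zero section $S$. A semistable sheaf on $X$ with compact 2-dimensional support is a torsion-free sheaf on $S$ \cite[Lemma 2.1]{GS}. Let $\Lambda$ be the lattice of Chern characters on $S$. For $\gamma=(r,d,\ch_2)\in\Lambda$ with $r>0$ put
$$\mu(\gamma)=\frac dr,\qquad \Delta(\gamma)=\frac{d^2}{2r^2}-\frac{\ch_2}{r},\qquad \dim\gamma=r^2(2\Delta-1)+1.$$
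Let $\DT(\gamma)=\sum_{k\mid\gamma}k^{-2}\BPS(\gamma/k)$ be the generalized DT invariant of Joyce and Song \cite{JS}, written in terms of the BPS invariants. We set
$$J(\gamma)=(-1)^{\dim\gamma}\DT(\gamma),\qquad N(\gamma)=(-1)^{\dim\gamma}\BPS(\gamma),$$
and we use the following known facts.
\begin{itemize}
\item If there is a stable sheaf of class $\gamma$, then $N(\gamma)$ is the Euler characteristic of the intersection cohomology of the moduli space. Otherwise $N(\gamma)=0$ \cite{MM}. This cohomology is even \cite{Bou}, so $N(\gamma)>0$ in the first case.
\item For $\mu\in\Q$ there is a rational number $\delta(\mu)\in(\frac12,1]$ such that every class of slope $\mu$ with $\Delta\ge\delta(\mu)$ contains a stable sheaf. At most one other class of slope $\mu$ does, that of an exceptional bundle \cite{DL}.
\item $J(\gamma)$ equals Joyce's unweighted invariant counting slope semistable sheaves. For fixed $r,d$ the series $\sum J(\gamma)q^{r\Delta}$ converges for $|q|<1$ \cite{Tod}.
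\end{itemize}

Gholampour and Sheshmani \cite[Theorem 1]{GS} gave a formula for $\DT(\gamma)$ when $(r,d)=(2,0)$. For each fixed rank, Toda \cite{Tod} and Manschot \cite{Man} expressed the generating series through indefinite theta series and Appell functions. Asymptotics as $\Delta\to\infty$ follow from the exact formulas of \cite{BM,BN} in ranks 2 and 3. For growing rank, the only results we know of concern the curve $\Delta=\delta(\mu)$, where the moduli spaces are Kronecker moduli spaces \cite{Dre}. Their exponential growth is the subject of Douglas' conjecture, see \cite{Wei} and its proof in \cite{Oka}. At $\mu=0$, $\Delta=1$, Reineke's formula \cite{Rei} gives the order $r^{-5/2}(256/27)^r$, cf.\ \cite{GLM}. We treat the whole region above this curve.

Let $q=e^{-t}$ with $\Re t>0$, and let $P(q)=\prod_{n>0}(1-q^n)$. Put
\begin{gather*}
C(x)=\alpha x_0x_1x_2-x_0^3-x_1^3-x_2^3,\\
\alpha=3+q^{-1/3}\frac{P(q^{1/3})^3}{P(q^3)^3},\qquad \kappa=\frac{P(q)^6}{P(q^3)^3}.
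\end{gather*}
Fix $\mu=a/b$ in lowest terms, with $b>0$, and collect the invariants of slope $\mu$ in
$$f_\mu(v)=f_\mu(v;t)=\exp\sum_{\mu(\gamma)=\mu}rJ(\gamma)\,v^rq^{r\Delta}.$$
Let $B$ be the Banach space of sequences $\ep=(\ep_j)_{j\in\frac1b\Z}$ in $\CC^3$ such that the $i$-th entry of $\ep_j$ vanishes unless $bj\equiv a+bi \bmod 3$. Its norm is $\sum|\ep_j|R^{|j|}$, where $R=|q|^{-1/(4b)}$. Let $c^0_j$ be the basis vector of index $n \bmod 3$ if $j=n+\mu$ with $n\in\Z$, and let $c_j^0=0$ otherwise.

\begin{theorem}\label{thm:cubic}
The series $f_\mu$ is the only $f\in1+v\CC[[v]]$ for which there exists $\ep\in vB[[v]]$ such that
\begin{equation}\label{x}
x(s)=\sum_{j}c_j\,f^{\max(-j,0)}q^{j^2/6}e^{js},\qquad c_j=c_j^0+\ep_j,
\end{equation}
satisfies $C(x(s))=\kappa v$ for all $s$. The series $\ep$ is also unique, and both series converge for small $v$.
\end{theorem}

This determines the invariants of every rank, the strictly semistable contributions included. Our main result is drawn from it.

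\begin{theorem}\label{thm:asy}
Let $\mu\in\Q$.
\begin{enumerate}
\item For $t>0$, the radius of convergence $\rho_\mu(t)$ of $f_\mu$ is the least $v>0$ for which $\partial_sx$ has a real zero. The function $\psi=-\log\rho_\mu$ is real analytic, $\psi''>0$, and $-\psi'$ maps $(0,\infty)$ onto $(\delta(\mu),\infty)$.
\item Let $h_\mu(\Delta)=\min_{t>0}(\psi(t)+t\Delta)$ for $\Delta>\delta(\mu)$. There is a positive real analytic function $K_\mu$ such that, as $r\to\infty$ through classes $\gamma$ of slope $\mu$,
$$\DT(\gamma)=(-1)^{\dim\gamma}K_\mu(\Delta)\,r^{-3}e^{rh_\mu(\Delta)}\big(1+O(1/r)\big),$$
uniformly for $\Delta=\Delta(\gamma)$ in compact subsets of $(\delta(\mu),\infty)$. The same formula holds for $\BPS(\gamma)$.
\end{enumerate}
\end{theorem}

By Reineke's formula the exponent $-3$ does not persist at $\Delta=\delta(\mu)$. We do not treat that boundary, and we do not claim that the error term is uniform in $\mu$. The next bound, however, is uniform in all the charges.

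\begin{corollary}\label{cor}
For every $\gamma$ with $r>0$ and $\Delta>1/8$,
$$|\BPS(\gamma)|\le\frac5r\exp\Big(\pi r\sqrt{2\Delta-1/4}\Big).$$
Moreover $h_\mu(\Delta)=\pi\sqrt{2\Delta}+O(\log\Delta)$ as $\Delta\to\infty$, uniformly in $\mu$. So the constant $\pi$ is optimal at every slope.
\end{corollary}

Several ideas in the proof are borrowed. The series $x$ counts sheaves on the union of $S$ with a second divisor, and we use wall-crossing for such sheaves in the manner of \cite{Tod2}. Its components play the role of the theta functions of Gross, Hacking and Keel \cite{GHK}, and \eqref{broken} below is a sum over broken lines. See \cite{Arg} for the relation between this mirror geometry and sheaves on $\P^2$. That a cusp of a curve causes a square root singularity is familiar from matrix models \cite{DGZ}. To locate the cusps we compare with positive solutions of a boundary value problem of the type studied in \cite{CR}.

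\section{Proof of Theorem \ref{thm:cubic}}

For $m=(r,d,\ch_2)\in\Q^3$ put $\varphi_m(\nu)=3(d-\nu r)$. We introduce monomials $z^m$ and write them, in the \emph{coordinates $(\lambda,s)$ of slope $\nu$}, as
$$z^m=\exp\big(r\lambda+\varphi_m(\nu)s+t(\ch_2-\nu d+\nu^2r/2)\big),\qquad v=e^\lambda.$$
The coordinates of different slopes are related by the flow
\begin{equation}\label{free}
d\lambda/d\nu=3s,\qquad ds/d\nu=t/3.
\end{equation}
If $\mu(\gamma)=\nu$ then $z^\gamma=v^rq^{r\Delta}$. Call $\gamma$ even or odd according to the parity of $\dim\gamma$. The definition of the BPS invariants gives
\begin{equation}\label{prod}
f_\nu=\prod_{\gamma\text{ even}}(1+z^\gamma)^{rN(\gamma)}\prod_{\gamma\text{ odd}}(1-z^\gamma)^{-rN(\gamma)},
\end{equation}
where $\gamma$ runs over the classes of slope $\nu$. Hence $f_\nu^{\varphi}$ has nonnegative coefficients whenever $\varphi$ times the denominator of $\nu$ is a nonnegative integer. This applies in particular to $F=f_\mu^{1/b}$. Finally put $o_n=-\frac13\ch\O(n)$.

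\begin{prop}\label{prop:Phi}
For irrational $\nu$ and $i\in\Z/3$ there are series $\Phi_i^\nu=\sum_{m\in o_{-i}+\Lambda}I^\nu(m)z^m$ with the following properties.
\begin{enumerate}
\item[(a)] All terms have rank at least $-1/3$. The part of rank $-1/3$ is $\sum_{n\equiv-i}z^{o_n}$.
\item[(b)] In bounded rank, $\Phi^\nu$ is locally constant away from a discrete set of rational $\nu$. For $\nu\in\Q$, the substitution $z^m\mapsto z^mf_\nu^{\varphi_m(\nu)}$ takes $\Phi^{\nu-}$ to $\Phi^{\nu+}$.
\item[(c)] $I^{\nu+1}(m\cdot\ch\O(1))=I^\nu(m)$.
\item[(d)] If $m$ has positive rank then $I^\nu(m)=0$ for $|\nu|\gg0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\overline X=\P(\O\oplus K_{\P^2})$, let $H$ be the pullback of the class of a line, and let $Y\cong\mathbb F_3$ be the preimage of a fixed line. Consider pure sheaves $\G$ supported on $S\cup Y$ of class $[\O_Y((n+2)H)]+\gamma$, where $\gamma\in\Lambda$ is pushed forward from $S$. We give $\G$ the charge $m=o_n+\gamma$. By Riemann-Roch,
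$$\chi(\gamma',\G)=r(\gamma')\,\varphi_m(\mu(\gamma'))$$
for $\gamma'\in\Lambda$ of positive rank, and $\O_Y((n+2)H+kS)$ has charge $o_{n-3k}$. Since $\O(3H+S)$ is trivial on $X$, only $n \bmod 3$ matters. Call $\G$ \emph{$\nu$-semistable} if its subsheaves supported on $S$ have slope $\le\nu$ and its pure 2-dimensional quotients supported on $S$ have slope $\ge\nu$.

Let $\G_S$ be the largest such subsheaf and $\G^S$ the largest such quotient. Both have rank $r=r(\gamma)$. The equation of $Y$ gives an injection $\G^S(-H)\to\G_S$. So the Harder-Narasimhan slopes of $\G_S$ lie in $[\nu-1,\nu]$ when $\G$ is $\nu$-semistable. Also $\G/\G_S=\mathcal I_W((n+2)H+kS)$ for a finite subscheme $W\subset Y$. For fixed $m$, Bogomolov's inequality leaves finitely many choices for $k$, the length of $W$ and the Harder-Narasimhan type of $\G_S$. Hence these sheaves are bounded. If the rank and degree of $m$ are fixed, then $n-3k=3r\nu+O(1)$, and the same inequality gives
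\begin{equation}\label{bog}
-\ch_2(m)\ge(3r^2-r)\nu^2/2-O(1+|\nu|).
\end{equation}

For irrational $\nu$ the $\nu$-semistable sheaves are simple. Let $\Phi^\nu$ be the generating series of the Euler characteristics of their moduli spaces, multiplied by $P(q)^4$. Then (a) is G\"ottsche's formula for $Y$ \cite{Got}, (c) follows by twisting with $H$, and (d) follows from \eqref{bog}.

For rational $\nu$, a $\nu$-semistable sheaf has a largest subsheaf of slope $\nu$ supported on $S$, and the quotient by it is $(\nu-)$-semistable. It also has a largest pure quotient of this kind, with $(\nu+)$-semistable kernel. Conversely all such extensions are $\nu$-semistable. So $1_\nu*1^{\nu-}=1^{\nu+}*1_\nu$ in the Hall algebra, where $1_\nu$ is the stack of slope semistable sheaves of slope $\nu$ on $S$ and $1^{\nu\pm}$ are our stacks. That is, $1^{\nu+}=\exp(\operatorname{ad}\log1_\nu)\,1^{\nu-}$. Joyce's Euler characteristic map \cite[Theorem 6.12]{Joy} turns each bracket into multiplication by the Euler form. Its proof uses only Calabi-Yau Serre duality between the two sheaves in a bracket, which holds because one of them has compact support in $X$. This gives (b).
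\end{proof}

Let $\Phi_\mu(\lambda,s)$ denote $\Phi^{\mu-}$ in the coordinates of slope $\mu$. By (c), $\Phi_{\mu+1}$ is a cyclic permutation of $\Phi_\mu$, and $\Phi_{\mu+3}=\Phi_\mu$. Write $\Phi_\mu=v^{-1/3}x(s)$ with $x$ as in \eqref{x} and $f=f_\mu$. By (b), the $c_j$ with $j<0$ are then read off from $\Phi^{\mu+}$. We regard $s$ as a point of the cylinder $\CC/2\pi ib\Z$, and write $x'=\partial_sx$.

\begin{lemma}\label{lem:pos}
All $I^\nu(m)$ are nonnegative. For $t>0$ and $0<y<1$ we have, coefficientwise in $v$,
\begin{equation}\label{est}
|\ep_j|\le\sum_{D\in\frac1b\Z_{>0}}q^{|j|D+D^2}y^{-D}\,\Pi^{\lceil|j|+3D\rceil},\qquad \Pi=\prod_{\nu\ne\mu}f_\nu\big(vy^{|\nu-\mu|}\big).
\end{equation}
In particular $\ep\in vB[[v]]$ whenever $\Re t>0$.
\end{lemma}

\begin{proof}
Let $m$ have positive rank and $j=\varphi_m(\mu)\ge0$. Then $\varphi_m>0$ on $(-\infty,\mu)$. We unwind (b) from $\mu$ down to $-\infty$ and use (d). Since $\varphi_{m-\gamma}(\nu)=\varphi_m(\nu)$ for $\gamma$ of slope $\nu$, induction on the rank gives
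\begin{equation}\label{broken}
I^{\mu-}(m)=\sum\prod_i[z^{\gamma_i}]f_{\nu_i}^{\varphi_i},\qquad \varphi_i=\nu_i-n-3\sum_{l<i}r_l(\nu_i-\nu_l).
\end{equation}
The sum is over $m=o_n+\gamma_1+\dots+\gamma_k$, with slopes $n<\nu_1<\dots<\nu_k<\mu$ and all $\varphi_i>0$. Its terms are nonnegative by \eqref{prod}.

Put $D=\sum r_i(\mu-\nu_i)$, so that $\varphi_i\le\mu-n=j+3D$. The exponent of $q$ in $z^m$ is
$$\frac{(j+3D)^2}6-\sum\frac{r_i(\mu-\nu_i)^2}2+\sum r_i\Delta_i\ \ge\ \frac{j^2}6+jD+D^2+\sum r_i\Delta_i.$$
This proves \eqref{est} for $j\ge0$. For $j<0$ we unwind $\Phi^{\mu+}$ towards $+\infty$ in the same way. Each coefficient of $\Pi$ is finite because $f_{\nu+1}=f_\nu$, so $\ep\in vB[[v]]$. By positivity, complex $t$ is dominated by $\Re t$.
\end{proof}

At $v=0$ we have $x=\Theta$, where $\Theta_i(s)=\sum_{n\equiv i}q^{(n+\mu)^2/6}e^{(n+\mu)s}$. These functions satisfy
\begin{equation}\label{theta}
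\Theta(s+t)=e^{3s+3t/2}\Theta(s),\qquad \Theta(s+2\pi i)=e^{2\pi i\mu}\Theta(s).
\end{equation}
Classically, they have no common zero and embed $\CC/(2\pi i\Z+t\Z)$ as the smooth Hesse cubic $C=0$. See \cite{BBG} for the product formulas that give $\alpha$.

\begin{prop}\label{prop:eq}
There are constants $\kappa'$ and $\beta\neq0$, depending only on $t$, with
\begin{equation}\label{poisson}
C(\Phi_\mu)=\kappa',\qquad \partial_\lambda\Phi_\mu\times\partial_s\Phi_\mu=\beta\,\nabla C(\Phi_\mu).
\end{equation}
\end{prop}

\begin{proof}
The vectors $\Theta\times\Theta'$ and $\nabla C(\Theta)$ are proportional and never zero. Their ratio is a holomorphic function on the cubic, hence a constant $-3\beta$. The flow \eqref{free} and the substitutions in (b) preserve $d\lambda\wedge ds$. So $C(\Phi)$ and $\partial_\lambda\Phi\times\partial_s\Phi-\beta\nabla C(\Phi)$ satisfy (b) and have period 3 in the slope. Their terms have rank at least $0$ and $1/3$ respectively.

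The part $v^kg(s)$ of lowest rank in such a series is unchanged by (b). So it is invariant under the flow \eqref{free} for time 3, which means $g(s)=e^{k(9s+9t/2)}g(s+t)$. By Liouville's theorem $g$ is constant if $k=0$ and zero if $k>0$. Subtracting the constant, we obtain both identities.
\end{proof}

Now treat $F=f^{1/b}\in\CC$ and $\ep\in B$ in \eqref{x} as unknowns. We add one more unknown $A\in\CC$, by replacing $c_j^0$ with $Ac_j^0$ for $j<0$. Write $j_-=\max(-j,0)$ and polarize $C$. Then $C(x)=\sum_{j\in\frac3b\Z}E_jF^{bj_-}q^{j^2/18}e^{js}$, where
\begin{equation}\label{E}
E_j=\sum_{j_1+j_2+j_3=j}C(c_{j_1},c_{j_2},c_{j_3})\,F^{b(\sum(j_i)_--j_-)}\,q^{\sum(j_i-j/3)^2/6}.
\end{equation}
Let $B'$ be the space of scalar sequences with norm $\sum|E_j|R^{|j|/3}$.

\begin{lemma}\label{lem:fred}
The map $E:\CC^2\times B\to B'$ is holomorphic. Its derivative is invertible at $(F,A,\ep)=(1,1,0)$, and Fredholm of index $0$ wherever $A=1$.
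\end{lemma}

\begin{proof}
The exponent of $F$ in \eqref{E} is an integer between $0$ and $b\sum|j_i-j/3|$, so the Gaussian factor controls the sum. Since $C(\Theta)=0$, the terms free of $\ep$ cancel, up to terms in which the $j_i$ have different signs. These decay like a Gaussian in $j$. So $E$ is holomorphic. For the same reasons, the difference of the derivatives at $(F,1,\ep)$ and $(1,1,0)$ has weighted column norms tending to zero, and is therefore compact.

It remains to invert the derivative at $(1,1,0)$. Split $B$ into $b$ blocks, where block $k\in\{0,\dots,b-1\}$ consists of the entries of index $n \bmod 3$ at $j=n+\mu+3k/b$, for $n\in\Z$. On block $k$ the derivative is a nonzero constant times the convolution with symbol $\sigma(q^{k/b}\xi)$. Here
$$\sigma(\xi)=\sum\sigma_n\xi^n=3\sum_{n_1+n_2+n_3=0}C_{n_1n_2n_3}\,q^{\sum n_i^2/6}\,\xi^{n_1},$$
and $C_{n_1n_2n_3}$ is $-1$ if the $n_i$ are congruent mod 3 and $\alpha/6$ otherwise. We have $\sigma(1)=0$, $\sigma_{-n}=\sigma_n$ and $\sigma_{n+2}=q^{n+1}\sigma_n$, which determine $\sigma$ up to a factor. For $\zeta=e^{2\pi i/3}$ we have $\sigma(\zeta)=-3\sum\zeta^{m-n}q^{m^2+mn+n^2}=-3P(q)^3/P(q^3)$ by \cite{BBG}. Hence
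\begin{equation}\label{symbol}
\sigma(\xi)=\frac{P(q)^5}{P(q^3)^3}\,(\xi-2+\xi^{-1})\prod_{n>0}(1-q^n\xi)^2(1-q^n/\xi)^2.
\end{equation}
For $k\ne0$ the symbol has no zero on $R^{-1}\le|\xi|\le R$, so the block is invertible. For $k=0$ it is an invertible convolution composed with the second difference. The variations of $F$ and $A$ add to this block the sequences that vanish for $j\ge0$ and are affine for $j<0$. On the enlarged block the second difference is bijective, with inverse $(g_n)\mapsto(\sum_{l>n}(l-n)g_l)$.
\end{proof}

By Proposition \ref{prop:eq} our series solve $E=\kappa'v\,\mathbf 1$ with $A=1$, where $\mathbf 1\in B'$ is the unit vector at $j=0$. By Lemma \ref{lem:fred} this equation has only one formal solution starting at $(1,1,0)$, and it converges by the implicit function theorem. To find $\kappa'$, take $\mu=0$, where $f_0=1+v/P(q)^3+\cdots$ by \cite{Got}. Summing the terms linear in $v$ over all $j$ gives $\kappa'=\frac12\sigma''(1)/P(q)^3$, which is $\kappa$ by \eqref{symbol}. This proves Theorem \ref{thm:cubic}. \qed

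\section{Proof of Theorem \ref{thm:asy}}

Fix $t_0>0$. For the moment let $\rho=\rho_\mu$ denote the radius of convergence of the pair $(F,\ep)$ at $t=t_0$. By positivity the pair converges for $|v|<\rho$ and $\Re t=t_0$. A \emph{cusp} of $x$ is a zero of $x'$. A \emph{node} is a pair $s\ne s'$ on the cylinder with $x(s)=x(s')$. By \eqref{poisson} there are no cusps for $|v|<\rho$. We will see that singularities of $f_\mu$ come from cusps, and we control the cusps through the nodes.

If $F\neq0$, put $\tilde s=s$ for $\Re s\gg0$ and $\tilde s=s-b\log F$ for $\Re s\ll0$. From \eqref{x} and \eqref{theta} we get, for some $\eta>0$,
\begin{equation}\label{ends}
x(s)=\Theta(\tilde s)+O\big(e^{-\eta|\Re s|}|\Theta(\tilde s)|\big),\qquad \log|\Theta(s)|=\frac{3(\Re s)^2}{2t_0}+O(1).
\end{equation}
The first estimate may be differentiated in $s$.

\begin{lemma}\label{lem:bounded}
Let $v$ range over a compact set on which $(F,\ep)$ converges absolutely and $F\ne0$. Then every connected set of nodes $(v,s,s')$ is bounded.
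\end{lemma}

\begin{proof}
Take a node at which $|x|$ is large. By \eqref{ends}, $\tilde s-\tilde s'=kt+2\pi il+o(1)$ with $k,l\in\Z$, and $(\Re\tilde s)^2-(\Re\tilde s')^2=O(1)$. Suppose $k=0$. Then both points are at the same end and the error $o(1)$ is exponentially small. So \eqref{theta} forces $b\mid l$, and $s$ is close to $s'$. This is impossible, since near the ends $s\mapsto[x(s)]\in\P^2$ is injective on discs of a fixed radius. Hence $k\ne0$, and $|\Re\tilde s|$ and $|\Re\tilde s'|$ are $|k|t_0/2+O(1)$. As $k$ is locally constant, the lemma follows.
\end{proof}

A \emph{trajectory} is a continuous function $\ell(\nu)$ on an interval which satisfies
\begin{equation}\label{ode}
\ell''=t-3\sum_{\nu\in\Q}\log f_\nu(e^{\ell(\nu)})\,\delta_\nu
\end{equation}
with an absolutely convergent sum of Dirac masses. Here $\log f_\nu$ is formed factor by factor from \eqref{prod}. The choice of branches affects neither $\Re\ell$ nor the values $z^\gamma=e^{r\ell(\mu(\gamma))}q^{r\Delta}$. The \emph{state} of $\ell$ at $\nu$ is $(\ell(\nu),\ell'(\nu-)/3)$. The mass at the left end of the interval is included.

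Equation \eqref{ode} combines \eqref{free} with Proposition \ref{prop:Phi}(b). Therefore
\begin{equation}\label{const}
\Phi_\nu\big(\ell(\nu),\ell'(\nu-)/3\big)\ \text{ is independent of }\nu,
\end{equation}
as a formal series in $v=e^{\ell(\mu)}$.

Suppose that $L$ is real and $\sum\log f_\nu(e^{L(\nu)};t_0)<\infty$ on the interval. Then the right side of \eqref{ode} is holomorphic and Lipschitz for $\Re\ell\le L-\eta$, away from the zeros of finitely many factors. So in that region trajectories are determined by their initial state and depend on it holomorphically.

A sufficiently negative constant $L$ has this property. To see this, let $T=\Phi_0^\nu+\Phi_1^\nu+\Phi_2^\nu$. The series $T^{2r}$ satisfies (b) and has nonnegative coefficients. If $\gamma$ has rank $r$ and slope in $[-1,0)$, then $m=2r\,o_{-2}+\gamma$ has $\varphi_m>0$ on $[\mu(\gamma),0]$. So the coefficient of $z^m$ in $T^{2r}$ at $\nu=0-$ is at least $N(\gamma)$. Evaluating at a positive point where $T$ converges, we find that $\sum N(\gamma)q^{r\Delta}$, taken over these $\gamma$, grows at most exponentially in $r$. This proves the claim. In particular \eqref{const} holds numerically for small $v$.

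For a real trajectory $L$ on $[\mu,\mu+3]$, with $t=t_0$, put
$$g(L)=t_0-\sum_{\mu\le\nu<\mu+3}\log f_\nu(e^{L(\nu)}).$$
We say that a trajectory on $[\mu,\mu+3k]$ \emph{spans} the node $(v,s,s')$ if its initial state is $(\log v,s')$ and its final state differs from $(\log v,s)$ by imaginary numbers.

\begin{lemma}\label{lem:dom}
Let $L$ be a real trajectory with $L(\mu)=L(\mu+3)=\log v_0$, where $v_0\le\rho$, and with $g(L)\ge0$. Extend it with period $3$. If $\Re t=t_0$, $0<|v|<v_0$ and $F\ne0$, then every node, suitably ordered, is spanned for some $k\ge1$ by a trajectory $\ell$ that depends holomorphically on the node. Moreover $\Re\ell\le L-\log(v_0/|v|)$, and
\begin{equation}\label{gap}
\Re(s-s')=k\,g(L)+\sum_{\mu\le\nu<\mu+3k}\log\frac{f_\nu(e^{L(\nu)};t_0)}{|f_\nu(e^{\ell(\nu)};t)|}.
\end{equation}
Every factor of \eqref{prod} makes a nonnegative contribution to this sum.
\end{lemma}

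\begin{proof}
The nodes over $\{|v|<v_0,\ F\ne0\}$ form a closed analytic set $Z$, locally cut out by two equations in $(v,s,s')$. A closed analytic curve in $(\CC^*)^2$ is unbounded, so the fibres of $Z$ are discrete by Lemma \ref{lem:bounded}. By the same lemma, paths in $v$ lift to every irreducible component of $Z$. So each component contains a node over $v=0$.

At such a node $x=\Theta$, and after reordering $s+2\pi il=s'+kt$ with $k\ge1$. The two branches are transverse, because $\Theta'(s)-\Theta'(s')=3k\Theta(s)$. So $Z$ is locally a graph over $v$. By \eqref{theta}, the number $\omega=9ks'+9k^2t/2$ lies in $6\pi i(l\mu+\Z)$, and hence $(\omega,2\pi il)$ is a period of $\Phi_\mu$. For small $v$, a trajectory with initial state $(\log v,s')$ has $\ell(\mu+3k)-\log v=9ks'+9k^2t/2+O(v)$. Adjust $s'$ so that this remains equal to $\omega$. By \eqref{const} the trajectory then spans a node, which must be the given branch of $Z$.

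We now continue $\ell$ along the normalization of the component. The conditions on its final state persist by analyticity. As long as $\Re\ell\le L$, the function $L-\Re\ell$ is concave. Indeed $|f_\nu(e^\ell;t)|\le f_\nu(e^L;t_0)$, and $g(L)\ge0$ takes care of the points $\mu+3\Z$. This function equals $\log(v_0/|v|)>0$ at both ends, so it is at least that large throughout. Hence $\Re\ell$ never reaches $L$. Integrating \eqref{ode} gives \eqref{gap}, which keeps the factors locally bounded away from zero. So the continuation never stops.
\end{proof}

The next three statements are proved together by induction on $b$. We may thus assume Proposition \ref{prop:cont}(2) for slopes of smaller denominator.

\begin{prop}\label{prop:real}
We have $\rho<\infty$, and $(F,\ep)$ converges at $v=\rho$. For $0<v\le\rho$ there are real trajectories $L_v$ on $[\mu,\mu+3]$, equal to $\log v$ at both ends, which are continuous and increasing in $v$. For $v<\rho$ they are analytic in $v$ and span real nodes with $s-s'=g(L_v)>0$.
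\end{prop}

\begin{proof}
For small $v$ the construction in Lemma \ref{lem:dom}, applied to the node $(t_0/2,-t_0/2)$ of $\Theta$, gives $L_v$. Let $(0,v_1)$, with $v_1\le\rho$, be the largest interval on which this real node continues analytically and is spanned by a real trajectory $L_v$. Then $g(L_v)=s-s'>0$. Hence $f_\mu(v)<e^{t_0}$ and $v_1<\infty$.

By Lemma \ref{lem:dom}, $L_v$ is analytic in $\lambda=\log v$ and $w=\partial_\lambda L_v\ge1$. Let $G(\nu,\nu')=(\nu-\mu)(\mu+3-\nu')$ for $\nu\le\nu'$, extended symmetrically. Let $U_\nu\geq 0$ be the value of $\partial_\lambda\log f_\nu(e^\lambda)$ at $\lambda=L_v(\nu)$. Then
\begin{align}
L_v(\nu)&=\lambda-\tfrac{t_0}2G(\nu,\nu)+\sum_{\nu'}G(\nu,\nu')\log f_{\nu'}(e^{L_v(\nu')}),\label{green}\\
w(\nu)&=1+\sum_{\nu'}G(\nu,\nu')U_{\nu'}w(\nu').\label{lin}
\end{align}
By monotone convergence the limit $L_{v_1}$ is a trajectory with $g(L_{v_1})\ge0$. Let $p(v)=\Phi_\mu(\lambda,s)$ be the image of the node. Equation \eqref{lin} gives $U_\nu<1/G(\nu,\nu)$ for $\mu<\nu<\mu+3$. Together with the analytic continuation of \eqref{const}, this yields:
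\begin{itemize}
\item[($*$)] If $f_\nu$ is finite at $\rho_\nu$ with infinite derivative, then $e^{L_v(\nu)}$ stays below and away from $\rho_\nu$, and $\Phi_\nu$ maps the state of $L_v$ at $\nu$ to $p(v)$.
\end{itemize}
Suppose that $v_1<\rho$. We derive a contradiction in two steps.

\emph{Step 1: the node is analytic at $v_1$.} Since there are no cusps, it tends to a node over $v_1$. So $s$ and $s'$ are Puiseux series in $\tau=\log(v_1/v)$, and $s-s'-g(L_{v_1})\sim c\tau^\theta$ with $c,\theta>0$. If $\theta<1$, some conjugate Puiseux branch is a node over $v<v_1$ with $0<\Re(s-s')<g(L_{v_1})$. This contradicts \eqref{gap} for $L=L_{v_1}$. So $\theta\ge1$.

As $w$ is concave with equal end values, $s$ decreases and $s'$ increases with $v$. Hence both have bounded derivative, and $\dot p=dp/d\lambda$ has a finite limit. By \eqref{poisson},
$$\dot p\times\partial_s\Phi_\mu(\lambda,s)=\beta\nabla C(p)=\dot p\times\partial_s\Phi_\mu(\lambda,s').$$
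If the two tangent vectors were parallel at $v_1$, they would therefore be equal. But $x_0$ is strictly convex on the real line, so $x_0'(s')<0<x_0'(s)$. Thus the node is transverse at $v_1$, and so it is analytic there.

\emph{Step 2: the trajectory continues past $v_1$.} Call a slope in $(\mu,\mu+3)$ \emph{special} if its denominator is less than $b$. There are finitely many. By induction ($*$) applies to them, and $\Phi_\nu$ is an immersion by \eqref{poisson}. So for special $\nu$ the function $k_\nu(\lambda)=\log f_\nu(e^{L_v(\nu)})$ is analytic at $\lambda_1=\log v_1$, with positive derivative.

For a class $\gamma$ with $N(\gamma)>0$ and nonspecial slope $\nu\in(\mu,\mu+3)$, put $y_\gamma=z^\gamma$ if $\gamma$ is odd and $y_\gamma=z^\gamma/(1+z^\gamma)$ if $\gamma$ is even. Then \eqref{green} becomes
$$y_\gamma=m_\gamma\prod_{\gamma'}(1-y_{\gamma'})^{-G_{\gamma\gamma'}}.$$
Here $m_\gamma$ is a positive constant times $\exp\big(r\lambda+r\sum G(\nu,\nu')k_{\nu'}(\lambda)\big)$, the sum being over special $\nu'$. Also $G_{\gamma\gamma'}=rr'N(\gamma')G(\nu,\nu')$, diminished by $1$ if $\gamma=\gamma'$ is even. These exponents are positive, because $r\ge b$ and $G(\nu,\nu)\ge3/(2rb)$.

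So the least nonnegative solution of this system, obtained by iteration from $0$, is a power series in the $m_\gamma$ with nonnegative coefficients. For $v<v_1$ it is the solution given by $L_v$. Indeed, by convexity the difference $D\ge0$ of the two corresponding functions of $\nu$ satisfies $D\le\sum GUD$. Comparing with \eqref{lin} at a maximum of $D/w$ gives $D=0$.

Substitute $\lambda=\lambda_2+\eta\sum_{n\ge1}\xi^n/n^2$, with $\eta$ small and $\lambda_1-\eta<\lambda_2<\lambda_1$. Series with coefficients $O(n^{-2})$ form a Banach algebra. So the coefficient of $\xi^n$ in $k_\nu$, for $n\geq1$, is $(\eta k_\nu'(\lambda_2)+O(\eta^2))/n^2>0$. Consequently $-\sum rN(\gamma)\log(1-y_\gamma)$ is a series in $\xi$ with nonnegative coefficients. For small $\xi>0$ it equals $t_0-(s-s')-\log f_\mu-\sum k_\nu$, which is holomorphic for $|\xi|<1$ by Step 1. So it converges for all $0\le\xi<1$, and this includes values $\lambda>\lambda_1$. There \eqref{green} defines $L_v$. The equations at the special slopes and at the two ends persist by analyticity. This contradicts the choice of $v_1$.

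Hence $v_1=\rho$. By \eqref{green}, the periodic extension of $L_\rho$ satisfies $L_\rho(\nu)\ge\log\rho-\frac32t_0|\nu-\mu|$. So at $v=\rho$ the product $\Pi$ in \eqref{est} is finite for small $y$, and tends to $1$ as $y\to0$. Choosing $y$ with $\Pi\le q^{-1/(2b)}$ gives $|\ep_j|=O(q^{|j|/(2b)})$. Thus $\ep$ converges in $B$ at $\rho$.
\end{proof}

Call $(v,t)$ \emph{principal} if $z^\gamma=v^rq^{r\Delta}$ takes the same value as at $(\rho,t_0)$ for all $\gamma$ of slope $\mu$. Put $s_c=L_\rho'(\mu-)/3$. If $F=0$, the curve $x$ breaks into the halves $x^\pm=\sum_{\pm j\ge0}c_jq^{j^2/6}e^{js}$, which are the limits of $x(s)$ and $x(s+b\log F)$. In that case a cusp means a cusp of either half.

\begin{lemma}\label{lem:cusp}
Let $|v|\le\rho$ and $\Re t=t_0$. If there is a cusp, then $(v,t)$ is principal and $g(L_\rho)=0$. In this case the cusps at $(\rho,t_0)$ are the points $s_c+\frac{2\pi ib}3\Z$, and they are simple zeros of $x'$.
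\end{lemma}

\begin{proof}
Let $s_0$ be a cusp. In local coordinates on the surface $C=\kappa v$, the equation $(x(s)-x(s'))/(s-s')=0$ is a system of two equations with the solution $(s_0,s_0)$. This solution is isolated by Lemma \ref{lem:bounded}. The same holds for a half, which is injective near one end and bounded near the other. An isolated solution persists under perturbation. So as we approach $v$ radially from inside, there are nodes tending to $(s_0,s_0)$.

Apply \eqref{gap} with $L=L_\rho$ to these nodes. It shows that $g(L_\rho)=0$. It also shows that $z^\gamma$ tends to its value on $L_\rho$, for each $\gamma$ with $N(\gamma)>0$ and slope in $[\mu,\mu+3)$. The classes of slope $\mu$ show that $(v,t)$ is principal. At $(\rho,t_0)$, dominated convergence in \eqref{ode} gives $\ell(\nu)-L_\rho(\nu)\to3(s_0-s_c)(\nu-\mu)$. A class with $d-\mu r=1/b$ then gives $e^{3(s_0-s_c)/b}=1$. Translation by $2\pi ib/3$ acts on $x$ by a constant diagonal matrix, so all these points are cusps. Finally $x_0''(s_c)>0$.
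\end{proof}

\begin{prop}\label{prop:cont}
\begin{enumerate}
\item $F$ extends holomorphically in $(v,t)$ near every nonprincipal point with $|v|\le\rho$ and $\Re t=t_0$.
\item There is a cusp at $(\rho,t_0)$. Near this solution, the solutions of $E=\kappa v\mathbf 1$ are parametrized holomorphically by $(F,t)$. At the given solution $\partial v/\partial F=0$ and $\partial x_0(s_c)/\partial F\ne0$. In particular $f_\mu$ is finite at $\rho$ with infinite derivative, and $\rho$ is its radius of convergence.
\end{enumerate}
\end{prop}

\begin{proof}
We keep $R$ fixed as $t$ varies near $t_0$, and compute the kernel of $dE$. First let $F\ne0$. An element of the kernel gives a variation $\delta x$ with $\nabla C(x)\cdot\delta x=0$. So $\delta x\times x'=\Omega\,\nabla C(x)$ for a holomorphic function $\Omega$ on the cylinder. As the cubic is smooth, $|\nabla C(x)|\asymp|x|^2$. By \eqref{ends}, $\Omega$ tends to $0$ as $\Re s\to+\infty$ and is $O(|s|^2)$ at the other end. So $\Omega=0$.

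Thus $\delta x=Qx'$, where $Q$ is meromorphic, has period $2\pi ib/3$, and has poles only at cusps. At $+\infty$ we have $Q\to0$. At $-\infty$ we have $\delta x=\delta A\,\Theta(\tilde s)-(b\,\delta F/F)\Theta'(\tilde s)$ up to an error as in \eqref{ends}. So $Q\to-b\,\delta F/F$ and $\delta A=0$. If there is no cusp, then $Q=0$ and the kernel is zero.

Now let $F=0$ at $v=v_0$. Then $F$ is $v-v_0$ times an absolutely convergent series, and $(v-v_0)\partial_v\ep\to0$ radially. Take the constant Fourier coefficient of the second identity in \eqref{poisson} and let $v\to v_0$. We find that a multiple of $c_{-1/b}\times c_{1/b}$ equals $\nabla C(c_0)$. This is nonzero because $C(c_0)=\kappa v_0$. So $c_{\pm1/b}\ne0$. The argument above now applies to $x^+$. This time $Q$ has a pole of order at most $2$ at $e^{s/b}=0$, hence none by periodicity. So $Q=0$, which gives $\delta F=0$ and $\delta x^+=0$. In the same way $\delta x^-=0$. Part (1) follows from Lemmas \ref{lem:fred} and \ref{lem:cusp} and the implicit function theorem.

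By Pringsheim's theorem, applied to $F+\|\ep\|$ with the $\ell^1$ norm on $\CC^3$, the solution is singular at $(\rho,t_0)$. So the kernel there is nonzero and there is a cusp. By Lemma \ref{lem:cusp}, $Q$ is a multiple of $1/(1-e^{3(s-s_c)/b})$. Hence the kernel is a line. On it $\delta F\ne0$, and $\delta x(s_c)$ is a nonzero multiple of $x''(s_c)$.

If $dE$ took the value $\kappa\rho\mathbf 1$, then $\delta x-x/3$ would be tangent to the surface. Its function $\Omega$ would be the constant $\beta\neq0$, which is impossible at a cusp. So the derivative in $(F,A,\ep,v)$ of $E-\kappa v\mathbf 1$ is onto, and its kernel is a line with $\delta F\ne0=\delta v$. This proves (2).
\end{proof}

This completes the induction. From now on $\rho=\rho_\mu(t)$ is also the radius of convergence of $f_\mu$.

\begin{lemma}\label{lem:psi}
The function $\psi=-\log\rho_\mu$ is convex, $\psi(t)+t\delta(\mu)$ is nonnegative and nonincreasing, and
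\begin{equation}\label{lower}
\psi(t)\ge\frac{\pi^2}{2t}+\frac12\log t-O(1)\qquad(0<t\le1),
\end{equation}
uniformly in $\mu$.
\end{lemma}

\begin{proof}
Convexity follows from the positivity of the coefficients. All factors in \eqref{prod}, except possibly one polynomial factor, have $\Delta\ge\delta(\mu)$. So $\psi+t\delta(\mu)$ is nonincreasing. If $\gamma$ has slope $\mu$ and $\Delta\ge\delta(\mu)$, then $2\gamma$ is odd and $N(2\gamma)>0$. Since $f_\mu(\rho)$ is finite,
\begin{equation}\label{small}
\rho^rq^{r\Delta}<1\qquad\text{for all such }\gamma.
\end{equation}
This gives $\psi+t\delta(\mu)\ge0$. Next take an integer $\nu\in[\mu,\mu+3)$. Then $L_\rho(\nu)\ge\log\rho-9t/8$ by \eqref{green}, and $1+e^{L_\rho(\nu)}/P(q)^3\le f_\nu(e^{L_\rho(\nu)})\le e^t$. So $\rho\le e^{9t/8}(e^t-1)P(q)^3$. Now \eqref{lower} follows from
\begin{equation}\label{eta}
P(q)=(2\pi/t)^{1/2}e^{t/24-\pi^2/(6t)}P(\tilde q),\qquad\tilde q=e^{-4\pi^2/t}.\qedhere
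\end{equation}
\end{proof}

\begin{prop}\label{prop:fold}
In Proposition \ref{prop:cont}(2) we have $\partial^2v/\partial F^2\ne0$. Moreover $\psi$ is real analytic and $\psi''>0$.
\end{prop}

\begin{proof}
Put $u=F(\rho)-F$ and $\tau=\log(\rho/v)$ at $t=t_0$. Then $\tau\sim cu^n$ with $c>0$ and $n\ge2$. We first show that
\begin{equation}\label{wlow}
w(\mu+1)\gtrsim\tau^{1/n-1}\qquad(\tau\to0+).
\end{equation}
Regard $\Phi_\mu$ as a real analytic map from a neighbourhood of $(u,s)=(0,s_c)$ to the surface $C=\kappa$. By \eqref{poisson} its Jacobian is a unit times $\tau'(u)$. Its component $\xi$ of index $0$ has $\xi_u\ne0$, $\xi_s=0$ and $\xi_{ss}>0$ at this point. So the level curves of $\xi$ are graphs $\bar u(s)$ with $|\bar u''|\asymp1$.

Since $g(L_\rho)=0$, the real node tends to $(s_c,s_c)$ as $u\to0+$. Its two points $(u,s)$ and $(u,s')$ lie on one such graph. Complete $\xi$ to local coordinates on the surface. The second coordinate also agrees at the two points, so
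$$\int_{s'}^s\tau'(\bar u)\cdot(\text{a unit})=0.$$
This forces $\bar u$ to be convex, with minimum at most $-c'u$ for a constant $c'>0$. Otherwise the part of the interval where $\bar u\ge u/2$ would dominate the integral. At the minimum $\xi_s=0$, so there $s-s_c=O(|\bar u|)$. Evaluating $\xi$ at the minimum gives $|p(v)-p(\rho)|\gtrsim u$. As $p$ is a Puiseux series in $\tau$, we get $|\dot p|\gtrsim\tau^{1/n-1}$. On the other hand ($*$) now applies to $\nu=\mu+1$. Since $w$ is positive and concave, it gives $|\dot p|\lesssim w(\mu+1)$. This proves \eqref{wlow}.

Next take two real points $(\lambda_\pm,t_\pm)$ near $(\log\rho,t_0)$ with $\lambda_\pm\le-\psi(t_\pm)$ and with midpoint $(\log\rho-\tau,t_0)$, where $\tau>0$. Let $L_\pm$ and $L$ be the real trajectories at these three points, and let $w$ belong to $L$. We claim that
\begin{equation}\label{key}
g(L)\gtrsim M\,w(\mu+1),\qquad M=\big(L_+(\mu+1)-L_-(\mu+1)\big)^2+(t_+-t_-)^2.
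\end{equation}
Each $\log f_\nu(e^\lambda;t)$ is convex in $(\lambda,t)$. For $\nu=\mu+1$ it is uniformly strictly convex on compact sets, since \eqref{prod} has factors with different $\Delta$. So $D=\frac12(L_++L_-)-L$, which vanishes at both ends, satisfies
$$-D''\ge3\sum U_\nu D(\nu)\delta_\nu+c''M\delta_{\mu+1}$$
on the open interval, with $c''>0$. Multiply by $w$ and integrate, using $w''=-3\sum U_\nu w(\nu)\delta_\nu$. We get $D'(\mu+)-D'((\mu+3)-)\ge c''Mw(\mu+1)$. By \eqref{ode}, the convexity of $\log f_\mu$ and $g(L_\pm)\ge0$, the left side is at most $3g(L)$. This proves \eqref{key}. Note that $g(L)\to0$ as $\tau\to0$.

Take $t_\pm=t_0$, $\lambda_+=\log\rho$ and $\lambda_-=\log\rho-2\tau$. Integrating \eqref{wlow} gives $M\gtrsim\tau^{2/n}$, so $g(L)\gtrsim\tau^{3/n-1}$. Hence $n=2$.

Therefore $v(F,t)$ has a nondegenerate critical point in $F$, whose critical value $\rho(t)$ is holomorphic near $t_0$. We obtain a convergent expansion in powers of the square root,
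\begin{equation}\label{sqrt}
F=F_0(t)-F_1(t)\sqrt{1-v/\rho(t)}+\cdots,\qquad F_1(t_0)>0.
\end{equation}
By Proposition \ref{prop:cont}(1) and compactness, $\rho(t)=\rho_\mu(t)$ for real $t$ near $t_0$. So $\psi$ is analytic.

Finally suppose that $\psi''(t_0)=0$. Take $t_\pm=t_0\pm\eta$ and $\lambda_\pm=-\psi(t_\pm)$. Then $\tau=O(\eta^4)$, and $\tau>0$ because $\psi$ is convex, analytic and not affine. Now \eqref{wlow} and \eqref{key} give $g(L)\gtrsim\eta^2\tau^{-1/2}\gtrsim1$. This is a contradiction as $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:asy}]
By Lemma \ref{lem:psi}, $-\psi'$ tends to $\infty$ as $t\to0$ and to $\delta(\mu)$ as $t\to\infty$. The rest of (1) is contained in Lemma \ref{lem:cusp} and Propositions \ref{prop:cont} and \ref{prop:fold}.

For (2), remove the exceptional factor from $f_\mu$, if there is one. By \eqref{small} the remaining product has no zero for $|v|\le\rho$. Choose a class $\gamma_0$ of slope $\mu$ and rank $b$, and write the logarithm of this product as a series in $W=z^{\gamma_0}$ and $q$. Its coefficients with $\Delta>\delta(\mu)$ are the numbers $rJ(\gamma)$. The principal points all give one point $(W,q)$.

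Let $t_0$ be the solution of $-\psi'(t_0)=\Delta$. By \eqref{sqrt}, Proposition \ref{prop:cont}(1) and the uniform transfer theorem for square root singularities \cite[VI.3 and IX.7]{FS}, for complex $t$ near $t_0$ the coefficient of $v^r$, for $b\mid r$, is
$$k(t)\,r^{-3/2}e^{r\psi(t)}\big(1+O(1/r)\big).$$
Here $k$ is holomorphic and $k(t_0)>0$. On the rest of the circle $|q|=e^{-t_0}$ this coefficient is exponentially smaller than $e^{r\psi(t_0)}$, again by Proposition \ref{prop:cont}(1). We extract the coefficient of $q^{r\Delta}$ by Cauchy's formula on this circle. Since $\psi''(t_0)>0$, Laplace's method gives
$$rJ(\gamma)=\frac{k(t_0)}{\sqrt{2\pi\psi''(t_0)}}\,r^{-2}e^{r(\psi(t_0)+t_0\Delta)}\big(1+O(1/r)\big),$$
locally uniformly in $t_0$. This is the formula for $\DT(\gamma)$. By Lemma \ref{lem:psi} we have $h_\mu(\Delta)>0$. So the terms coming from $\gamma/n$ with $n\ge2$ are exponentially smaller, and the formula holds for $\BPS(\gamma)$ too.
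\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $t>0$, and let $T$ be the sum of the components of $\Phi_\mu$ on the real half-plane $\lambda\le\log\rho$. It tends to infinity as $\lambda\to-\infty$ or $|s|\to\infty$. By Proposition \ref{prop:cont}(2), $\partial_\lambda T\to+\infty$ at the boundary. So $T$ has an interior minimum. There $\nabla C(\Phi_\mu)$ is parallel to $(1,1,1)$, by \eqref{poisson}. Since
$$\partial_0C-\partial_1C=(x_1-x_0)(\alpha x_2+3x_0+3x_1),$$
the three positive components are equal, and so $T^3=27\kappa/(\alpha-3)$. Also $vT^3\ge(\sum\Theta_i(s))^3$. Poisson summation and the triple product formula give
$$\sum\Theta_i(s)\ge(6\pi/t)^{1/2}P(\tilde q^{3/2})^2/P(\tilde q^3).$$
Using \eqref{eta} we obtain
\begin{equation}\label{upper}
\rho_\mu(t)>e^{t/8-\pi^2/(2t)}\,\frac{P(\tilde q^{3/2})^6}{P(\tilde q)^6}>e^{t/8-\pi^2/(2t)}.
\end{equation}

Take $t=\pi/\sqrt{2\Delta-1/4}$ and $y=\exp(-\pi r\sqrt{2\Delta-1/4})$. By \eqref{prod} and \eqref{upper},
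$$rN(\gamma)\log(1+y)\le\log f_\mu(\rho)\le t.$$
If $N(\gamma)\ne0$ then $\dim\gamma\ge0$, and so $\Delta\ge3/8$. Hence $t\le\pi\sqrt2$ and $y<1/9$, which gives $N(\gamma)\le5/(ry)$. The estimate for $h_\mu$ follows from \eqref{upper} and Lemma \ref{lem:psi}.
\end{proof}

\begin{example}
Let $\mu=0$. Each $c_n$ has a single nonzero entry, so we treat it as a scalar. The equation of Theorem \ref{thm:cubic} reads
$$\sum_{n_1+n_2+n_3=3m}C_{n_1n_2n_3}\,q^{\sum(n_i-m)^2/6}f^{(\sum|n_i|-3|m|)/2}c_{n_1}c_{n_2}c_{n_3}=\kappa v\,\delta_{m,0}.$$
Modulo $q^3$ we have $q^{1/3}\alpha=1+5q-7q^2$ and $\kappa=1-6q+9q^2$. To this order the solution is $c_n=1$ for $|n|\ge2$, and
\begin{gather*}
c_0=1+2vq+(6v+5v^2)q^2,\qquad c_{\pm1}=1+3vq^2,\\
f_0=(1+v)\big(1+3vq+(9v+15v^2)q^2\big).
\end{gather*}
The coefficient of $v^2$ in $\log f_0$ gives $\DT(2,0,0)=1/4$ and $\DT(2,0,-2)=-21/4$. These are the values found in \cite{GS} by torus localization.
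\end{example}

\end{document}
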